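Claude

*Autonomous unpublished manuscript*

*Locality, Independence and the Toll of the Bell*

A local hidden variable theory can reproduce the quantum correlations only by giving up the *Independence Assumption* (IA), according to which hidden variables carry no information about measurement settings. Price (1996) distinguished two ways of doing so. On the *Common Past Hypothesis* (CPH), an earlier cause influences both the particles and the settings. On the *Common Future Hypothesis* (CFH), the particles depend on the settings they will later meet. He argued that CPH, unlike CFH, needs an enormous hidden apparatus to steer the processes by which settings are chosen. He left the argument in outline.

```
   x --> a     b <-- y          x --> a     b <-- y
   ^     ^     ^     ^          |     ^     ^     |
   |     |     |     |          v     |     |     v
   [        λ        ]          [        λ        ]
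           CPH                          CFH
```

**Figure 1**

My main aim is to prove a sharp version of this argument. There is a Bell experiment in which each of two experimenters chooses a setting by tossing $d$ fair coins. Under CFH the hidden variable needs less than 1.6 bits of information about the coins, however large $d$ is. Under CPH it needs $d-o(d)$ bits. Since $d$ bits always suffice, CPH can do no better, to leading order, than to dictate one experimenter's entire choice.

What exactly is being compared? Let $x,y$ be independently distributed settings and $a,b$ the outcomes. A *local model* is a joint distribution of these and a hidden variable $\lambda$ which returns the quantum statistics and satisfies

$$p(a,b|x,y,\lambda)=p(a|x,\lambda)\,p(b|y,\lambda).\tag{1}$$

Any local model can be read as a CFH model, by letting the settings generate $\lambda$ according to $p(\lambda|x,y)$. In a CPH model $\lambda$ is the whole common cause, so it must also screen the settings off from one another (Figure 1):

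$$p(x,y|\lambda)=p(x|\lambda)\,p(y|\lambda).\tag{2}$$

The *cost* of a model is the mutual information $I(\lambda:x,y)$. Write $I_F$ for the infimum of the cost subject to (1), and $I_P$ for the infimum subject to (1) and (2). Information is in bits unless otherwise stated, and $\log$ is to base 2.

This measure comes from Barrett and Gisin (2011), and this formulation of the two hypotheses from Hall and Branciard (2020), whose work is the closest to mine. For the maximal quantum violation of the CHSH inequality they found $I_F\approx0.046$ and $I_P\approx0.080$. That favours CFH, but only by about a thirtieth of a bit. Sen and Valentini (2020) quantify conspiracy differently, by the fine-tuning or entropy drop required when experimenters choose among many setting devices. Neither result says how far apart $I_F$ and $I_P$ can be.

The experiment I shall use is that of Brassard, Cleve and Tapp (1999), with independent uniform settings. Let $d=2^n$. The experimenters share $n$ Bell pairs, in the state $d^{-1/2}\sum_j|j\rangle|j\rangle$, where $j\in\{0,1\}^n$. Their settings are $x,y\in\{\pm1\}^d$. The first applies $|j\rangle\mapsto x_j|j\rangle$, then a Hadamard gate to each qubit, and reads out $a\in\{0,1\}^n$. The second does likewise with $y$ and obtains $b$. Put

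$$\xi_j=(-1)^{a\cdot j}x_j,\qquad \eta_j=(-1)^{b\cdot j}y_j,\qquad z=\xi\cdot\eta/\sqrt d .$$

The amplitude for $(a,b)$ is $d^{-3/2}\,\xi\cdot\eta$, so $p(a,b|x,y)=z^2/d^2$. Say that a model has *error* $\varepsilon$ if its settings are uniform and independent, and its distribution of $(x,y,a,b)$ is within total variation distance $\varepsilon$ of the quantum one.

**Theorem 1.** *In this experiment:*

*(a) $I_F<\log3$ for every $n$. As $n\to\infty$, $I_F\to(2-\gamma)/\ln2-1\approx1.05$, where $\gamma$ is Euler's constant.*

*(b) $d-o(d)\le I_P\le d$. The lower bound holds for any sequence of CPH models whose error tends to zero.*

*(c) CPH models with fixed error $\varepsilon$ cost at least $\big(\sqrt e\,(e^{-2}-\varepsilon)-o(1)\big)d$. With error 5%, for example, they eventually cost more than $d/8$.*

Montanaro (2019) showed that simulating this experiment by classical communication, to sufficiently small error, takes at least $cd$ bits for some unspecified $c>0$. (See Anselm et al. 2026 for related tasks.) Theorem 1 concerns all common causes, of which a record of communication is a special case, and it gives the exact leading constant as the error vanishes.

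Let us start with the easier parts. Write $\mathbb E_0$ for expectation over uniform independent $\xi,\eta$. Under $\mathbb E_0$, $z$ is a normalised sum of $d$ fair signs, with $\mathbb E_0z^2=1$ and $\mathbb E_0z^4=3-2/d$. In the quantum experiment, summing over $a,b$ shows that $(\xi,\eta)$ has distribution $4^{-d}z^2$. By the central limit theorem and the fourth moment bound, the quantum distribution of $z$ therefore converges to the density

$$(2\pi)^{-1/2}\,z^2e^{-z^2/2}.\tag{3}$$

*Proof of (a).* Take $\lambda=(a,b)$, as in Brans (1988) and Hall (2016). This pair is uniformly distributed, so the cost is $\mathbb E_0[z^2\log z^2]$. By Jensen's inequality this is at most $\log\mathbb E_0z^4<\log3$. It converges to the mean of $\log z^2$ under (3). There $z^2$ is chi-squared with three degrees of freedom, and that mean is $(2-\gamma)/\ln2-1$.

Conversely, given a local model $P$, form a distribution $Q$ by making $\lambda$ independent of the settings, keeping its marginal and the response probabilities in (1). The cost of $P$ is the relative entropy $D(P\|Q)$. So for any nonnegative function $W$, the variational inequality for relative entropy gives

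$$I(\lambda:x,y)\ge\mathbb E_P\log W-\log\mathbb E_QW.\tag{4}$$

Take $W=z^2$. It remains to show that $\mathbb E_Qz^2\le1+o(1)$.

Under $Q$, fix $\lambda$. Then $\xi$ and $\eta$ are independent. Each has density at most $d$ relative to the uniform distribution, since there are only $d$ outcomes. Let $M$ and $M'$ be their second moment matrices with the unit diagonals removed, so that the conditional mean of $z^2$ is $1+\operatorname{tr}(MM')/d$.

Under the uniform distribution, $\xi^TM\xi$ has $L^2$ norm $\sqrt2\|M\|_F$, where $\|\cdot\|_F$ is the Frobenius norm. For $n\ge2$, the $L^n$ norm of a quadratic polynomial in fair signs is at most $n-1$ times its $L^2$ norm (Bonami 1970). Hölder's inequality thus gives

$$\|M\|_F^2=\mathbb E_Q[\xi^TM\xi\,|\,\lambda]\le d^{1/n}(n-1)\sqrt2\,\|M\|_F.$$

Hence $\|M\|_F\le2\sqrt2\,n$, and likewise for $M'$. So $\mathbb E_Qz^2\le1+8n^2/d$. ∎

The upper bound in (b) is immediate. Take $\lambda=(x,a)$, which is independent of $y$, and draw $b$ from its quantum distribution given $x,a,y$.

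Why should there be nothing cheaper? The reason is that the density (3) vanishes at the origin. I shall show that if a common cause leaves appreciably more than $d$ bits of the settings open, then $z$ acquires a Gaussian component, which would fill in that zero.

Chakrabarti and Regev (2012) used approximate Gaussian components of inner products at entropies close to the maximum. Rao and Yehudayoff (2022) reached the threshold of $d$ bits, proving that above it inner products are anti-concentrated and smoothly distributed. But (3) is itself bounded and smooth, so something further is needed. The first of my two lemmas borrows from Rao and Yehudayoff the device of reading the two vectors in opposite orders.

**Lemma 1.** *If $\xi,\eta\in\{\pm1\}^d$ are independent, with covariance matrices $C,C'$, then*

$$H(\xi)+H(\eta)\le d+d\,\min\Big\{1,\sqrt{\operatorname{tr}(CC')/d}\Big\}.$$

*Proof.* Number the coordinates $1,\dots,d$. Put

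$$\hat\xi_j=\xi_j-\mathbb E[\xi_j|\xi_{<j}],\qquad \hat\eta_j=\eta_j-\mathbb E[\eta_j|\eta_{>j}],$$

and let $\alpha_j,\beta_j\in[0,1]$ be their variances. The products $\hat\xi_j\hat\eta_j$ are orthogonal, with squared norms $\alpha_j\beta_j$. For $T=(\xi-\mathbb E\xi)\cdot(\eta-\mathbb E\eta)$ we have

$$\mathbb E[T\hat\xi_j\hat\eta_j]=\sum_k\mathbb E[\xi_k\hat\xi_j]\,\mathbb E[\eta_k\hat\eta_j]=\alpha_j\beta_j,$$

because the first factor vanishes for $k<j$ and the second for $k>j$. By Bessel's inequality, $\sum_j\alpha_j\beta_j\le\mathbb ET^2=\operatorname{tr}(CC')$.

The entropy of a random sign is at most its standard deviation, by the standard bound $h(p)\le2\sqrt{p(1-p)}$ on binary entropy. The chain rule and Jensen's inequality therefore give

$$H(\xi)+H(\eta)\le\sum_j\big(\sqrt{\alpha_j}+\sqrt{\beta_j}\big)\le\sum_j\big(1+\sqrt{\alpha_j\beta_j}\big)\le d+\sqrt{d\operatorname{tr}(CC')}.$$

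The left side is also at most $2d$. ∎

The second lemma is the main step.

**Lemma 2.** *For each $d$ in an infinite set of integers, let $\xi,\eta\in\{\pm1\}^d$ be conditionally independent given $\lambda$, and put $z=\xi\cdot\eta/\sqrt d$. Fix $\delta\in(0,1)$. Then there are real random variables $S$ and $q\ge0$ such that, as $d\to\infty$:*

*(i) $\mathbb E\,e^{i\theta z}-\mathbb E\,e^{i\theta S-\theta^2q/2}\to0$ for every real $\theta$;*

*(ii) $\mathbb Eq\le1/\delta$ and $\mathbb E(z-S)^2\le1/\delta$;*

*(iii) $H(\xi|\lambda)+H(\eta|\lambda)\le d\,\big(1+\mathbb E\min\{1,\sqrt q\}+3\delta+o(1)\big)$.*

*Proof.* Implied constants depend only on $\delta$. There are five steps.

*First, we observe both vectors faintly.* This is the decomposition of Eldan (2020), in the form given by El Alaoui and Montanari (2022). With fresh independent standard Gaussian vectors $g,g'$, let

$$U=t\xi+\sqrt t\,g,\qquad V=t\eta+\sqrt t\,g',\qquad \mathcal G=(\lambda,U,V).$$

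Given $\mathcal G$, the vectors $\xi$ and $\eta$ are still independent. For $f\in\mathbb R^d$, let $\langle\cdot\rangle_f$ denote the average over $\xi$ with weights proportional to $p(\xi|\lambda)e^{f\cdot\xi}$. Let $m(f)$ and $C(f)$ be the corresponding mean and covariance. By Bayes' rule, $f=U$ gives the distribution of $\xi$ conditional on $\mathcal G$, and in this case I omit $f$. Let $m',C'$ be the conditional mean and covariance of $\eta$. These depend only on $(\lambda,V)$, so $C$ and $C'$ are independent given $\lambda$.

In every direction, the conditional mean estimates $\xi$ at least as well as $U/t$ does, and similarly for $\eta$. Hence

$$\mathbb E[C|\lambda]\preceq \mathrm{Id}/t,\qquad \mathbb E[C'|\lambda]\preceq \mathrm{Id}/t.\tag{5}$$

From the papers just cited I use the identity $\frac{d}{dt}\mathbb E\operatorname{tr}C=-\mathbb E\operatorname{tr}C^2$, which holds also for $C'$. Since $0\le\operatorname{tr}C+\operatorname{tr}C'\le2d$, we can fix $t\in[\delta,2\delta]$ such that

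$$\mathbb E\operatorname{tr}C^2+\mathbb E\operatorname{tr}C'^2\le2d/\delta.\tag{6}$$

Put $L=d^{1/8}$. Obtain $B$ from $C$, and $B'$ from $C'$, by replacing all eigenvalues above $L$ by zero. Then $\operatorname{tr}(C-B)\le\operatorname{tr}C^2/L$, and similarly for $B'$. Conditioning on $\lambda$ and using (5) and (6),

$$\mathbb E\operatorname{tr}\big((C-B)C'\big)/d+\mathbb E\operatorname{tr}\big(C(C'-B')\big)/d=O(d^{-1/8}).\tag{7}$$

Both traces are nonnegative. Now define

$$w=\frac{\eta-m'}{\sqrt d},\qquad S=\frac{\xi\cdot m'}{\sqrt d}+m\cdot w,\qquad q(f)=\frac{\operatorname{tr}(C(f)B')}{d},\qquad q=q(U).$$

Then $z-S=w\cdot(\xi-m)$. By (5),

$$\mathbb Eq\le\mathbb E\operatorname{tr}(CC')/d=\mathbb E(z-S)^2\le1/\delta,$$

which is (ii). By the capacity of the Gaussian channel, each observation reveals at most $\frac d2\log(1+t)<\frac32\delta d$ bits. Applying Lemma 1 conditionally on $\mathcal G$, and using (7) to replace $\operatorname{tr}(CC')/d$ by $q$, gives (iii).

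*Second, we show that certain quadratic forms are nearly constant.* The quantity $V^TBV/t^2-\operatorname{tr}B/t$ is a function of $\mathcal G$. It differs from $\eta^TB\eta$ by

$$2\eta^TBg'/\sqrt t+(g'^TBg'-\operatorname{tr}B)/t.$$

Since $g'$ is independent of $(B,\eta)$, this difference has mean square at most $4L^2d/t+2L^2d/t^2$. So $\mathbb E\operatorname{Var}(\eta^TB\eta|\mathcal G)=O(L^2d)$. Also, by (6),

$$\mathbb E\operatorname{Var}(m'^TB\eta|\mathcal G)=\mathbb E\,m'^TBC'Bm'\le L^2d\;\mathbb E\|C'\|_{\rm op}=O(L^2d^{3/2}).$$

Expanding $w^TBw$, whose conditional mean is $\operatorname{tr}(BC')/d$, we obtain

$$\mathbb E\big(w^TBw-\operatorname{tr}(BC')/d\big)^2=O(d^{-1/4}).\tag{8}$$

The same argument with the two vectors exchanged gives

$$\mathbb ER^2=O(d^{-1/4}),\qquad\text{where } R=(\xi-m)^TB'(\xi-m)/d-q.\tag{9}$$

Draw a second copy $\eta^*$ of $\eta$, independently given $\mathcal G$, and put $w^*=(\eta^*-m')/\sqrt d$. I shall treat two cases together: $v=w$ with $\kappa=1$, and $v=w-w^*$ with $\kappa=2$. In both, $|v|\le2$. Write

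$$v^TCv-\kappa q=v^T(C-B)v+\Big(v^TBv-\kappa\frac{\operatorname{tr}(BC')}d\Big)+\kappa\Big(\frac{\operatorname{tr}(BC')}d-q\Big).$$

The first and third terms have mean absolute value $O(d^{-1/8})$ by (7). So does the second, by (8) and the cross-term bound

$$\mathbb E(w^TBw^*)^2=\mathbb E\operatorname{tr}(BC'BC')/d^2\le L^2\,\mathbb E\operatorname{tr}C'^2/d^2=O(d^{-3/4}).$$

Next let $J(f)$ be the derivative of $q(f)$ along $v$. Differentiating a tilted covariance gives a third central moment, so $J(U)=\langle\,v\cdot(\xi-m)\,R\,\rangle$. By Cauchy–Schwarz, (ii) and (9), $\mathbb E|J(U)|=O(d^{-1/8})$. Altogether, the function

$$\Phi(f)=|v^TC(f)v-\kappa q(f)|+|J(f)|$$

satisfies $\mathbb E\,\Phi(U)=O(d^{-1/8})$. It also satisfies $\Phi(f)=O(d)$ everywhere, since $v^TC(f)v\le4d$, $q(f)\le L$ and $|J(f)|\le16L\sqrt d$.

*Third, we shift the observation.* The vector $v$ and the function $\Phi$ are determined by $(\lambda,V,\eta,\eta^*)$, and $g$ is independent of these and $\xi$ jointly. For $|s|\le1$, translating $g$ therefore gives

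$$\mathbb E\,\Phi(U+sv)=\mathbb E[\rho\,\Phi(U)],\qquad \rho=\exp\Big(\frac{s\,v\cdot g}{\sqrt t}-\frac{s^2|v|^2}{2t}\Big).$$

Here $\mathbb E\rho^{17}\le e^{544/\delta}$, while $\mathbb E\,\Phi(U)^{17/16}=O(d^{1/16}d^{-1/8})$. By Hölder's inequality,

$$\mathbb E\,\Phi(U+sv)=O(d^{-1/17})\quad\text{uniformly for }|s|\le1.\tag{10}$$

*Fourth, we deduce that $v\cdot(\xi-m)$ is nearly Gaussian.* Let $K(s)=\ln\langle e^{s\,v\cdot(\xi-m)}\rangle$, so that $K(0)=K'(0)=0$. Tilting by $e^{s\,v\cdot\xi}$ is the same as replacing $U$ by $U+sv$. Thus

$$K''(s)-\kappa q=\big[v^TC(U+sv)v-\kappa q(U+sv)\big]+\kappa\int_0^sJ(U+s'v)\,ds'.$$

Integrating twice and using (10),

$$\mathbb E\sup_{|s|\le1}|K(s)-\kappa qs^2/2|\to0.$$

Convergence of moment generating functions on an interval about zero implies convergence in distribution (Curtiss 1942). By passing to subsequences, this implication holds uniformly over Gaussian targets of bounded variance. Since $\mathbb Eq\le1/\delta$, it follows that for each real $\theta$

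$$\langle e^{i\theta\,v\cdot(\xi-m)}\rangle-e^{-\kappa\theta^2q/2}\to0\tag{11}$$

in probability. Being bounded, the left side also tends to zero in mean absolute value.

*Finally, we separate the Gaussian part from $S$.* Put $c=e^{-\theta^2q/2}$ and $\Psi=e^{i\theta\,w\cdot(\xi-m)}-c$, and define $\Psi^*$ likewise with $w^*$. The difference in (i) is $\mathbb E[e^{i\theta S}\Psi]$. Given $\mathcal G$, the factor $e^{i\theta S}$ is a function of $\xi$ times a function of $\eta$, each of modulus one. Applying Cauchy–Schwarz in $\xi$ and expanding the square,

$$\big|\mathbb E[e^{i\theta S}\Psi\,|\,\mathcal G]\big|^2\le\mathbb E\big[\,|\langle\Psi\overline{\Psi^*}\rangle|\;\big|\;\mathcal G\big].$$

By the two cases of (11), $\langle\Psi\overline{\Psi^*}\rangle$ differs from $c^2-c^2-c^2+c^2=0$ by a quantity whose mean absolute value tends to zero. This proves (i). ∎

*Proof of the lower bounds in (b) and (c).* By (1) and (2), the pairs $(x,a)$ and $(y,b)$ are independent given $\lambda$. So Lemma 2 applies to $\xi$ and $\eta$. Put $r=\min\{1,\sqrt q\}$. Since $\xi$ and $a$ determine $x$, we have $H(x|\lambda)\le H(\xi|\lambda)+n$, and likewise for $y$. By (iii),

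$$I(\lambda:x,y)=2d-H(x|\lambda)-H(y|\lambda)\ge d\,\big(1-\mathbb Er-3\delta-o(1)\big).\tag{12}$$

Suppose the error tends to zero. Then $z$ converges in distribution to a variable $Z$ with density (3), and by (ii) the pairs $(S,q)$ are tight. Let $(S_\infty,q_\infty)$ be any subsequential limit. By (i), $Z$ is distributed as $S_\infty+\sqrt{q_\infty}\,N$, where $N$ is an independent standard Gaussian. By Fatou's lemma,

$$0=\lim_{\tau\downarrow0}\frac{\Pr(|Z|\le\tau)}{2\tau}\ \ge\ \mathbb E\Big[\mathbf 1_{\{q_\infty>0\}}\,\frac{e^{-S_\infty^2/(2q_\infty)}}{\sqrt{2\pi q_\infty}}\Big].$$

So $q_\infty=0$ almost surely, and hence $\mathbb Er\to0$. As $\delta$ is arbitrary, (12) gives (b).

For (c), the mean of $\cos2z$ under (3) is $-3e^{-2}$. A model with error $\varepsilon$ therefore has $\mathbb E\cos2z\le-3e^{-2}+2\varepsilon+o(1)$. On the other hand, (i) gives $\mathbb E\cos2z\ge-\mathbb Ee^{-2q}-o(1)$. The slope of $e^{-2r^2}$ never exceeds $2/\sqrt e$ in size, so

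$$e^{-2q}\le e^{-2r^2}\le e^{-2}+2(1-r)/\sqrt e.$$

Together these yield $1-\mathbb Er\ge\sqrt e\,(e^{-2}-\varepsilon)-o(1)$. Substitute in (12) and let $\delta$ tend to zero. ∎

The argument has two consequences which do not depend on any view about time. The first concerns communication. In a classical simulation, the shared randomness and the transcript together form a $\lambda$ satisfying (1) and (2), at a cost no greater than the expected number of bits exchanged (cf. Barrett and Gisin 2011). So simulating this experiment with vanishing error takes $d-o(d)$ bits on average, however many rounds are allowed.

The second concerns the correlation, or cut, polytope, the convex hull of the matrices $\xi\xi^T$. Here I use the common information method of Braun and Pokutta (2016). Suppose the matrix with entries $(\xi\cdot\eta)^2$ is a sum of $k$ nonnegative matrices of rank one. Then under the distribution $4^{-d}z^2$, the vectors $\xi,\eta$ are independent given some $\lambda$ with $k$ values. Their joint entropy exceeds $2d-\log3$, whereas the argument above, which works for every $d$, bounds their conditional entropy by $d+o(d)$. Hence $k\ge2^{d-o(d)}$.

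These entries are the slacks of the valid inequalities $\eta^TX\eta\ge0$ at the vertices $X=\xi\xi^T$. By Yannakakis (1991), a linear description of the polytope with $\ell$ inequalities, even one using extra variables, yields such a sum with at most $\ell+1$ terms. So $2^{d-o(d)}$ inequalities are needed. This improves the bound of order $1.5^d$ due to Kaibel and Weltge (2015), the best I know of. The base 2 is optimal, since there are $2^{d-1}$ vertices.

One might object that all this concerns large systems, while the debate about IA has usually concerned a single pair of particles. There the gap is naturally smaller, but the CFH side of the comparison can be settled exactly: the model of Hall (2010, 2011) is optimal. I know of no earlier proof of this. The problem is closely related to that of the statistical strength of a Bell test (van Dam, Gill and Grünwald 2005).

**Theorem 2.** *For a spin singlet measured along independent uniformly random directions,*

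$$I_F=\frac1{\ln2}\Big(\int_0^{\pi/2}\frac{\sin^4s}{s}\,ds-\frac12\Big)\approx0.028,\qquad I_P\ge\frac{7-4\sqrt3}{\ln2}>0.103.$$

*Proof.* Now $x,y$ are unit vectors and $a,b=\pm1$. Put $\xi=ax$ and $\eta=-by$, and let $\phi$ be the angle between them. Relative to independent uniform vectors, their quantum density is $1+\cos\phi$. Apply (4) with

$$W(\phi)=\frac{1+\cos\phi}{2(1-\phi/\pi)}=\frac\pi2\int_0^1\sin\big(s(\pi-\phi)\big)\,ds.$$

Under $Q$, given $\lambda$, the vectors $\xi,\eta$ are independent, with densities $1+F$ and $1+G$. Here $F,G$ are odd functions bounded by 1 in size. The conditional mean of $W$ is thus $\iint W+\iint F(\xi)G(\eta)W_o(\phi)$, where

$$W_o(\phi)=\frac{W(\phi)-W(\pi-\phi)}2=\frac\pi2\int_0^1\cos\frac{s\pi}2\,\sin\Big(s\big(\tfrac\pi2-\phi\big)\Big)\,ds.$$

The last expression shows that $W_o$ decreases on $[0,\pi]$.

To maximise this bilinear form we may take $F,G$ to have values $\pm1$, each being positive on half the sphere. The rearrangement inequality of Baernstein and Taylor (1976) says that the integral of a bounded decreasing function of distance, over two sets of prescribed areas, is greatest for concentric caps. So the maximum occurs when $\xi,\eta$ are uniform on a common hemisphere. Averaged over the pole of that hemisphere, their density is $2(1-\phi/\pi)$, and the mean of $W$ is 1. Hence $\mathbb E_QW\le1$, and every local model costs at least $\mathbb E_P\log W$.

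Hall's model is this hemisphere model, with $\lambda$ the pole, reweighted by $W$. It returns the quantum statistics and leaves $\lambda$ uniform, so it costs exactly $\mathbb E_P\log W$. To evaluate this, note that $\mathbb E_P\ln\frac{1+\cos\phi}2=-\frac12$. Also $\psi=\pi-\phi$ has distribution function $\sin^4(\psi/2)$, so integration by parts gives $\mathbb E_P\ln(\pi/\psi)=\int_0^{\pi/2}s^{-1}\sin^4s\,ds$.

For a CPH model, let $D,D'$ be the relative entropies, in nats, of $p(x|\lambda)$ and $p(y|\lambda)$ from the uniform distribution. The cost in nats is $\mathbb E(D+D')$. For a fixed unit vector $\nu$ and uniform $x$, the variable $|x\cdot\nu|$ is uniform on $[0,1]$. Its centred moment generating function is $\sinh(s/2)/(s/2)\le e^{s^2/24}$. Taking $\nu$ along $\mathbb E[\xi|\lambda]$, and optimising the variational inequality over $s$, gives

$$|\mathbb E[\xi|\lambda]|\le\mathbb E\big[\,|x\cdot\nu|\;\big|\;\lambda\big]\le\tfrac12+\sqrt{D/6}.$$

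The same holds for $\eta$ with $D'$. By conditional independence, the arithmetic–geometric mean inequality and concavity,

$$\tfrac13=\mathbb E\,\xi\cdot\eta\le\mathbb E\Big[\big(\tfrac12+\sqrt{D/6}\big)\big(\tfrac12+\sqrt{D'/6}\big)\Big]\le\Big(\tfrac12+\sqrt{\mathbb E(D+D')/12}\Big)^2.$$

This rearranges to $\mathbb E(D+D')\ge7-4\sqrt3$. ∎

Figure 2 collects the costs. The upper bound 0.279 comes from the model of Degorre, Laplante and Roland (2005), as evaluated by Barrett and Gisin. I have not closed that interval, and my proof gives no explicit rate for the $o(d)$ in Theorem 1.

| Experiment | CFH | CPH |
|---|---|---|
| CHSH (Hall and Branciard) | 0.046 | 0.080 |
| Singlet, random directions | 0.028 | between 0.103 and 0.279 |
| $n$ Bell pairs, $2^n$ coins per side | tends to about 1.05 | $(1-o(1))\,2^n$ |

**Figure 2**

How much does this show? A determinist may reply that the past fixes all the coins anyway. But one might still have hoped that the Bell correlations depend only on some modest feature of that past, which barely constrains the experimenters. Theorem 1 applies to every variable that does the screening off, however coarsely described, and so it rules this out. The influence on the experimenters cannot be left out of $\lambda$ to save cost if, once it is left out, (2) fails.

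Nor does the theorem establish CFH. The model in part (a) supplies no dynamics, and it does not answer the objection that the absence of signalling requires fine-tuning (Wood and Spekkens 2015). Indeed the theorem constrains CFH as well. A model in which only one of the future settings influences $\lambda$ satisfies (2), and so pays the full cost. The saving is available only if $\lambda$ depends on both settings together.

I conclude that, measured by information, Price's objection to CPH holds in the strongest asymptotic form available. There are quantum correlations for which a common future needs less than two bits about the experimenters' choices, and a common past needs essentially as much as one whole choice contains.
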